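\documentclass{amsart}
\usepackage{mathtools,mathrsfs,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\Sol}{\mathscr{S}}
\newcommand{\sys}{\mathfrak{s}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gen}{gen}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{re}[teo]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Global bifurcation from all minimax eigenvalues]{Global bifurcation from all minimax eigenvalues of the fractional $p$-Laplacian}
\author{Claude}
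\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every Ljusternik--Schnirelmann eigenvalue $\lambda_k$ of the fractional $p$-Laplacian gives a bifurcation point of
\[
(-\Delta)^s_pu=\lambda|u|^{p-2}u+f(x,u,\lambda)\ \text{ in }\Omega,\qquad u=0\ \text{ in }\R^n\setminus\Omega,
\]
and that the branch at $\lambda_1$ is always unbounded. The function $f$ need not be odd, and $\lambda_k$ need not be simple or isolated. If $f$ is independent of $\lambda$ and mass-subcritical from above, then the bifurcation diagram in the $(\lambda,\|u\|_{L^p})$-plane contains an unbounded connected set issuing from each $(\lambda_k,0)$. An example shows that the corresponding statement in the function space is false. The proofs use the homology of sublevel sets and a contact flow that shrinks a bounded piece of the diagram.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with local and global bifurcation from the higher eigenvalues of the fractional $p$-Laplacian
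\[
(-\Delta)^s_pu(x)=2\K(1-s)\,\mathrm{P.V.}\!\int_{\R^n}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{n+sp}}\,dy .
\]
Here $0<s<1<p<\infty$ and $\K=\K(n,p)>0$ is a normalising constant. For $s=1$ the symbol $(-\Delta)^s_p$ stands for $-\Delta_p$.

The equation under study is
\begin{equation}\label{eq:P}
\begin{cases}
(-\Delta)^s_pu=\lambda|u|^{p-2}u+f(x,u,\lambda)&\text{in }\Omega,\\
u=0&\text{in }\R^n\setminus\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^n$ is a bounded Lipschitz domain and $f$ is of higher order than $|u|^{p-1}$ at $u=0$.

\medskip

The model for global results is the theorem of Rabinowitz \cite{R71}: an eigenvalue of odd multiplicity emits a connected set of solutions which is unbounded or returns to the trivial line. Del Pino and Man\'asevich \cite{dPM} proved this alternative at the first eigenvalue of the $p$-Laplacian, and treated higher eigenvalues for radial solutions. Del Pezzo and Quaas \cite[Theorem 1.1]{DQ} proved it for \eqref{eq:P} at the first eigenvalue, and Ho and Sim \cite{HS} extended their theorem to singular weights. These results rest on a jump of the topological degree, which may fail to occur at a higher eigenvalue.

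When $p=2$, the gradient structure gives local bifurcation at eigenvalues of any multiplicity; see Krasnosel'skii \cite{Kr}, B\"ohme \cite{Bo}, Rabinowitz \cite{R77} and Kielh\"ofer \cite{Ki}. These theorems do not produce connected sets. In fact B\"ohme gave a gradient equation in the plane for which no continuum bifurcates; see also Toland \cite{To}.

When $p\ne2$, there are no eigenspaces to which the equation could be reduced. For odd nonlinearities one can still use index theory. Perera, Squassina and Yang \cite{PSY} did so for \eqref{eq:P} with the critical power, and Littig and Schuricht \cite{LS} for the $1$-Laplacian. We know of no result giving bifurcation from the higher eigenvalues in a general domain when $p\neq2$ and $f$ is not odd.

\medskip

Our approach replaces the degree by relative homology. The homology of the sublevel sets of the Rayleigh quotient changes across each minimax eigenvalue, and this fact makes no reference to symmetry. The use of these sets to study critical groups at zero goes back to Perera \cite{Pe}; see also \cite{DL,ILPS}. The local argument is a continuation of critical groups in the manner of Gromoll and Meyer \cite{GM}, in which we keep track of the maps induced by inclusions.

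For the global argument, we attach to each solution its mass, its parameter and its energy. These triples form a set in $\R^3$ which behaves like a Legendrian curve. A bounded piece of the diagram can be shrunk by a contact flow, and we show that the homology could then not have changed. We lift the flow to the functional by the generating function method of Chaperon \cite{Cha} and Chekanov \cite{Che}. A connectedness theorem of a related flavour in symplectic topology is proved with sheaves in \cite[Section 6]{AGIV}; it is not used here.

\medskip

We assume throughout that $f\colon\Omega\times\R\times\R\to\R$ has the following properties, uniformly for a.e.\ $x$ and for $\lambda$ in bounded sets:
\begin{enumerate}[(f1)]
\item $f$ is measurable in $x$ and, for a.e.\ fixed $x$, continuous in $(t,\lambda)$ (no uniformity is required here);
\item $f(x,t,\lambda)=o(|t|^{p-1})$ as $t\to0$;
\item $|f(x,t,\lambda)|\le C(1+|t|^{q-1})$ for some $q\in(p,p_s^\star)$.
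\end{enumerate}
Here $p_s^\star=np/(n-sp)$ if $sp<n$, and $p_s^\star=\infty$ otherwise. These are the hypotheses of \cite{DQ}, with the continuity in $\lambda$ and the local boundedness, which are used tacitly there, written out.

Let $X=\widetilde W^{s,p}(\Omega)$ be the energy space, with the norm $\|\cdot\|$ of Section \ref{ss:sob}, and let $|\cdot|_r$ be the norm of $L^r(\Omega)$. The minimax eigenvalues are
\[
\lambda_k\coloneqq\inf\Big\{\max_{u\in S}\frac{\|u\|^p}{|u|_p^p}\colon S\subset X\setminus\{0\}\text{ compact and symmetric},\ \gen S\ge k\Big\},
\]
where $\gen S$ is the least $j$ for which there is an odd continuous map $S\to\mathbb S^{j-1}$. As is well known, $\lambda_1>0$ is the first eigenvalue and $\lambda_k\to\infty$. For $p=2$ the $\lambda_k$ are all the eigenvalues.

Let $\Sol$ be the closure in $\R\times X$ of the set of weak solutions $(\lambda,u)$ of \eqref{eq:P} with $u\neq0$. Thus $(\lambda,0)$ is a bifurcation point exactly when it belongs to $\Sol$. Our first result contains \cite[Theorem 1.1]{DQ} and removes its second alternative.

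\begin{teo}\label{teo:A}
Let $s\in(0,1]$, $p\in(1,\infty)$, and assume \textup{(f1)--(f3)}.
\begin{enumerate}[\upshape(i)]
\item For every $k\ge1$, the pair $(\lambda_k,0)$ is a bifurcation point of \eqref{eq:P}.
\item If $s<1$, there are unbounded connected sets $\CC^+,\CC^-\subset\R\times X$, consisting of positive and of negative solutions respectively, whose closures contain $(\lambda_1,0)$.
\end{enumerate}
\end{teo}

Our main result concerns the \emph{bifurcation diagram}
\[
\DD\coloneqq\{(\lambda,|u|_p)\colon(\lambda,u)\in\Sol\}\subset\R\times[0,\infty).
\]
Note that $\DD$ meets the $\lambda$-axis only at bifurcation points. For $f=f(x,t)$ with primitive $F(x,t)=\int_0^tf(x,\tau)\,d\tau$, and for some exponent $r\in[p,p+sp^2/n)$, consider the conditions
\begin{enumerate}[({A}1)]
\item $tf(x,t)\le C(1+|t|^r)$;
\item $F(x,t)-\alpha\,tf(x,t)\le C(1+|t|^r)$ for some $\alpha\in[0,1/p)$.
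\end{enumerate}
Condition (A1) covers absorption terms, asymptotically $(p-1)$-linear terms and mass-subcritical sources. It implies (A2) with $\alpha=0$. Condition (A2) also covers sources of Ambrosetti--Rabinowitz type.

\begin{teo}\label{teo:B}
Let $s\in(0,1]$, $p\in(1,\infty)$, and let $f=f(x,t)$ satisfy \textup{(f1)--(f3)} and \textup{(A1)}. Then, for every $k\ge1$, the connected component of $\DD$ containing $(\lambda_k,0)$ is unbounded.

Under \textup{(A2)} in place of \textup{(A1)} the same is true, unless there are solutions $(\mu_j,u_j)$ with $\mu_j$ and $|u_j|_p$ bounded and $\|u_j\|\to\infty$.
\end{teo}

There is no hypothesis on the multiplicity of $\lambda_k$, and bounded components joining two eigenvalues do not occur. To our knowledge Theorem \ref{teo:B} is new even for the Laplacian. We do not claim that different values of $k$ give different components.

The passage from $\Sol$ to $\DD$ cannot be avoided, because B\"ohme's phenomenon occurs within the class \eqref{eq:P}.

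\begin{teo}\label{teo:C}
Let $\Omega$ be the unit disc in $\R^2$, $p=2$ and $s\in(0,1]$. There is $f=f(x,t)$ satisfying \textup{(f1)--(f3)} and \textup{(A1)} for which the connected component of $\Sol$ containing $(\lambda_2,0)$ is a single point.
\end{teo}

\medskip

The plan is the following. Section \ref{s:pre} fixes the function spaces and develops the topological tools. Section \ref{s:dir} contains the estimates for the Dirichlet problem, and Section \ref{s:eig} the property of $\lambda_k$ that we need. In Section \ref{s:bif} we prove Theorems \ref{teo:A}(i), \ref{teo:B} and \ref{teo:C}. Section \ref{s:sign} gives Theorem \ref{teo:A}(ii).

\section{Preliminaries}\label{s:pre}

\subsection{Fractional Sobolev spaces}\label{ss:sob}
We write $X$ for the space of $u\in W^{s,p}(\R^n)$ that vanish a.e.\ outside $\Omega$. Its norm is given by
\[
\|u\|^p=\K(1-s)\int_{\R^n}\int_{\R^n}\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\,dx\,dy
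\]
if $s<1$, and by $\|u\|=|\nabla u|_p$ if $s=1$. The space $X$ is uniformly convex, and it embeds compactly in $L^r(\Omega)$ for $1\le r<p_s^\star$; see \cite{DNPV} or \cite[Section 2]{DQ}. Applying the embedding $W^{s,p}(\R^n)\subset L^r(\R^n)$ to the dilates of $u$ and optimising, one obtains
\begin{equation}\label{eq:GN}
|u|_r^r\le C\|u\|^{\sigma}|u|_p^{r-\sigma},\qquad\sigma=\frac{n(r-p)}{sp},\quad p\le r<p_s^\star .
\end{equation}
Here $\sigma<p$ exactly when $r<p+sp^2/n$.

\subsection{Homology of pairs of sublevel sets}
By $H_*$ we mean singular homology with integer coefficients. An inclusion is called an \emph{equivalence} if it induces an isomorphism in $H_*$.

\begin{lem}\label{lem:def}
Let $Y$ be a Banach space and $I$ a compact interval. For $\tau\in I$ let $J_\tau,\Gamma_\tau\in C^1(Y)$ with $\Gamma_\tau\ge0$, and suppose that $\sup_Y(|J_\sigma-J_\tau|+|\Gamma_\sigma-\Gamma_\tau|)\to0$ as $\sigma\to\tau$. Assume that there is $\delta>0$ such that, for all $\tau\in I$, $t\in[0,1]$ and $v\in\supp\Gamma_\tau$,
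\begin{equation}\label{eq:reg}
(1-t)|J_\tau(v)|+t|J_\tau(v)-\Gamma_\tau(v)|\le\delta\ \Longrightarrow\ \|J_\tau'(v)-t\Gamma_\tau'(v)\|_{Y^*}>\delta .
\end{equation}
Then any two of the pairs
\[
P_\tau^c\coloneqq(\{J_\tau-\Gamma_\tau<c\},\{J_\tau<c\}),\qquad\tau\in I,\ |c|<\delta,
\]
are joined by a finite zigzag of equivalences between such pairs.
\end{lem}

\begin{proof}
First fix $\tau$, omit it from the notation, and write $P^c=(N^c,L^c)$ and $Z=\supp\Gamma$. For $v\in Y$ let $T(v)$ be the set of $t\in\{0,1\}$ with $|J(v)-t\Gamma(v)|\le\delta$. We have $T(v')\subset T(v)$ for $v'$ near $v$.

Let $v\in Z$ with $T(v)\ne\emptyset$. By \eqref{eq:reg}, the convex hull of $\{J'(v)-t\Gamma'(v)\colon t\in T(v)\}$ misses the closed $\delta$-ball of $Y^*$. Separating these two weak$^*$ compact convex sets, we get a unit vector $e\in Y$ with $\langle J'(v)-t\Gamma'(v),e\rangle>\delta$ for $t\in T(v)$. The same $e$ works near $v$. Near all other points we take $e=0$. A partition of unity now gives a locally Lipschitz field $W$, with $\|W\|\le1$, such that for $t\in T(v)$
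\[
\langle J'(v)-t\Gamma'(v),W(v)\rangle\ge0\ \text{ for all }v,\qquad\langle J'(v)-t\Gamma'(v),W(v)\rangle\ge\delta\ \text{ for }v\in Z .
\]
The forward flow of $-W$ preserves $N^c$ and $L^c$ for all $|c|<\delta$.

Let $-\delta<c<c'<\delta$. On $N^{c'}\setminus(N^c\cup L^{c'})$ we have $c\le J-\Gamma<c'\le J$. So $\Gamma>0$ there, and $J-\Gamma$ decreases at rate at least $\delta$. Hence in time $2$ the flow deforms $N^{c'}$ into $N^c\cup L^{c'}$. On $(N^c\cap L^{c'})\setminus L^c$ we have $J-\Gamma<c\le J<c'$, and in the same way the flow deforms $N^c\cap L^{c'}$ into $L^c$. Using excision in the middle step, we see that the inclusions
\[
(N^c,L^c)\subset(N^c,N^c\cap L^{c'})\subset(N^c\cup L^{c'},L^{c'})\subset(N^{c'},L^{c'})
\]
are equivalences.

Finally, for $\sigma$ close to $\tau$ we have $P_\tau^{-\delta/4}\subset P_\sigma^0\subset P_\tau^{\delta/4}\subset P_\sigma^{\delta/2}$. Both composites of two consecutive inclusions are equivalences, so all three inclusions are. The lemma follows from the compactness of $I$.
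\end{proof}

\subsection{Contact flows}\label{ss:contact}
Here and in Section \ref{ss:global}, $(x,y,z)$ are coordinates in $\R^3$. A \emph{system} $\sys=(Y,M,A)$ consists of a Banach space $Y$ and two functionals $M,A\in C^1(Y)$. We put
\[
\Lambda(\sys)\coloneqq\Big\{\lim_{j\to\infty}(M(v_j),y_j,A(v_j))\colon\|A'(v_j)-y_jM'(v_j)\|_{Y^*}\to0\Big\}\subset\R^3 .
\]
Fix $a\in\R$. A \emph{bump} is a non-negative function $\gamma\in C_c^\infty(\R)$. For a bump we define
\begin{align*}
\G(\sys,\gamma)&\coloneqq H_*(\{A-aM<\gamma(M)\},\{A-aM<0\}),\\
\ell(\gamma)&\coloneqq\{(x,\ a+t\gamma'(x),\ ax+t\gamma(x))\colon x\in\supp\gamma,\ t\in\{0,1\}\}.
\end{align*}

\begin{lem}\label{lem:cont}
For $\tau\in[0,1]$ let $\sys_\tau=(Y,M,A_\tau)$ be systems with $\sup_Y|A_\sigma-A_\tau|\to0$ as $\sigma\to\tau$, and let $\gamma_\tau$ be bumps depending continuously on $\tau$ in $C^1$. Let $\ell$ be a compact set containing every $\ell(\gamma_\tau)$. Suppose that no point of $\ell$ is the limit of a sequence $(M(v_j),y_j,A_{\tau_j}(v_j))$ with $A_{\tau_j}'(v_j)-y_jM'(v_j)\to0$. Then $\G(\sys_0,\gamma_0)\cong\G(\sys_1,\gamma_1)$.
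\end{lem}

\begin{proof}
We apply Lemma \ref{lem:def} with $J_\tau=A_\tau-aM$ and $\Gamma_\tau=\gamma_\tau(M)$. Suppose that \eqref{eq:reg} fails for each $\delta=1/j$, at $(\tau_j,t_j,v_j)$. Put $x_j=M(v_j)\in\supp\gamma_{\tau_j}$, $y_j=a+t_j\gamma_{\tau_j}'(x_j)$ and $z_j=A_{\tau_j}(v_j)$. These sequences are bounded, and $A_{\tau_j}'(v_j)-y_jM'(v_j)\to0$. Along a subsequence, the limits satisfy
\[
y=a+t\gamma_\tau'(x),\qquad(1-t)|z-ax|+t|z-ax-\gamma_\tau(x)|=0 .
\]
If $0<t<1$ then $\gamma_\tau(x)=0$, hence $\gamma_\tau'(x)=0$, and we may replace $t$ by $0$. So we may take $t\in\{0,1\}$. Then $(x,y,z)$ is the limit of the points $(x_j,a+t\gamma_{\tau_j}'(x_j),ax_j+t\gamma_{\tau_j}(x_j))$ of $\ell$, contrary to the hypothesis.
\end{proof}

Given $K\in C_c^\infty(\R^3)$, let $\psi_\tau$ be the flow of
\begin{equation}\label{eq:flow}
\dot x=-K_y,\qquad\dot y=K_x+yK_z,\qquad\dot z=K-yK_y .
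\end{equation}
The Lie derivative of $dz-y\,dx$ along this field is $K_z(dz-y\,dx)$. Writing $(\bar x,\bar y,\bar z)=\psi_\tau(x,y,z)$, we therefore have
\begin{equation}\label{eq:contact}
d\bar z-\bar y\,d\bar x=\mu_\tau(dz-y\,dx),
\end{equation}
where $\mu_\tau>0$ is smooth and equals $1$ for $\tau=0$ and outside $\supp K$. The next result adapts the composition of generating functions of \cite{Cha,Che} to systems.

\begin{pro}\label{pro:lift}
Let $\sys$ be a system, $\gamma$ a bump and $T>0$. Assume that $\psi_\tau(\Lambda(\sys))\cap\ell(\gamma)=\emptyset$ for all $\tau\in[0,T]$. Then there is a system $\sys'$ with $\Lambda(\sys')\subset\psi_T(\Lambda(\sys))$ such that $\G(\sys',\gamma)=0$ if and only if $\G(\sys,\gamma)=0$.
\end{pro}

\begin{proof}
The map $\kappa_\tau(x,y,z)=(\bar x,\mu_\tau y,z)$ is the identity outside $\supp K$ and tends to the identity in $C^1$ as $\tau\to0$. So it is a diffeomorphism of $\R^3$ for $0\le\tau\le\tau_0$, where $\tau_0$ depends only on $K$. By iteration we may assume $T\le\tau_0$.

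Use $(\bar x,\eta,z)=\kappa_\tau(x,y,z)$ as coordinates and define
\[
G_\tau(\bar x,\eta,z)\coloneqq\bar z-z-\eta(\bar x-x).
\]
This function is smooth in all variables and supported in $\supp K$, and $G_0=0$. From \eqref{eq:contact} and $\eta=\mu_\tau y$ we get
\begin{equation}\label{eq:G}
\partial_{\bar x}G_\tau=\bar y-\eta,\qquad\partial_\eta G_\tau=x-\bar x,\qquad1+\partial_zG_\tau=\mu_\tau .
\end{equation}
If $\sys=(Y,M,A)$, let $\tilde\sys_\tau=(Y\times\R^2,\tilde M,\tilde A_\tau)$, where
\[
\tilde M(v,\xi,\eta)=M(v)+\xi,\qquad\tilde A_\tau(v,\xi,\eta)=A(v)+\xi\eta+G_\tau(M(v)+\xi,\eta,A(v)).
\]
We show that $\sys'=\tilde\sys_T$ has the required properties.

\medskip
\noindent\emph{Step 1.} Let $\tau_j\to\tau$. Suppose that, along points $(v_j,\xi_j,\eta_j)$, we have $(\tilde M,\bar y_j,\tilde A_{\tau_j})\to(\bar x,\bar y,\bar z)$ and $\tilde A_{\tau_j}'-\bar y_j\tilde M'\to0$. We claim that $(\bar x,\bar y,\bar z)\in\psi_\tau(\Lambda(\sys))$.

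With $G=G_{\tau_j}$, the three partial derivatives give
\begin{gather*}
(1+\partial_zG)A'(v_j)-(\bar y_j-\partial_{\bar x}G)M'(v_j)\to0,\\
\eta_j+\partial_{\bar x}G-\bar y_j\to0,\qquad\xi_j+\partial_\eta G\to0 .
\end{gather*}
Thus $\xi_j$ and $\eta_j$ are bounded, and then so are $M(v_j)$ and $A(v_j)$. Along a subsequence, $\eta_j\to\eta$, $M(v_j)\to x$ and $A(v_j)\to z$. Evaluate $G_\tau$ and its derivatives at $(\bar x,\eta,z)$, and put $y=\eta/(1+\partial_zG_\tau)$. The first two relations show that $(x,y,z)\in\Lambda(\sys)$. Moreover
\[
x=\bar x+\partial_\eta G_\tau,\qquad\bar y=\eta+\partial_{\bar x}G_\tau,\qquad\bar z=z+\eta(\bar x-x)+G_\tau .
\]
By \eqref{eq:G}, this says that $(x,y,z)=\kappa_\tau^{-1}(\bar x,\eta,z)$ and $\psi_\tau(x,y,z)=(\bar x,\bar y,\bar z)$. This proves the claim.

In particular $\Lambda(\tilde\sys_T)\subset\psi_T(\Lambda(\sys))$, and Lemma \ref{lem:cont} gives $\G(\tilde\sys_T,\gamma)\cong\G(\tilde\sys_0,\gamma)$.

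\medskip
\noindent\emph{Step 2.} Let $(N,L)$ be the pair defining $\G(\sys,\gamma)$. The pair defining $\G(\tilde\sys_0,\gamma)$ is
\[
\tilde N=\{A-aM+\xi(\eta-a)<\gamma(M+\xi)\},\qquad\tilde L=\{A-aM+\xi(\eta-a)<0\}.
\]
Let $U$ be either of these open sets. Each of $U\cap\{\xi>0\}$ and $U\cap\{\xi<0\}$ is the region on one side of a continuous graph $\eta=\eta(v,\xi)$ over a convex set, so it is contractible. Thus $\tilde L\cap\{\xi\ne0\}\subset\tilde N\cap\{\xi\ne0\}$ is an equivalence.

The slice $U_0=U\cap\{\xi=0\}$ is $N\times\R$ or $L\times\R$. Excision through the open set $U\cap(U_0\times\R)$ gives isomorphisms
\[
H_*(U,U\cap\{\xi\ne0\})\cong H_*(U_0\times\R,U_0\times(\R\setminus\{0\}))\cong H_{*-1}(U_0),
\]
which are natural with respect to inclusions. By the five lemma, $\tilde L\subset\tilde N$ is an equivalence if and only if $L\subset N$ is.
\end{proof}

\section{The Dirichlet problem}\label{s:dir}

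Let $F(x,t,\lambda)=\int_0^tf(x,\tau,\lambda)\,d\tau$ and
\[
E(u)=\frac1p\|u\|^p,\qquad M(u)=\frac1p|u|_p^p,\qquad\Phi_\lambda(u)=E(u)-\lambda M(u)-\int_\Omega F(x,u,\lambda)\,dx .
\]
These functionals are of class $C^1$ on $X$, and $(\lambda,u)$ is a weak solution of \eqref{eq:P} when $\Phi_\lambda'(u)=0$. The last integral is continuous on $\R\times L^q(\Omega)$, and balls of $X$ are relatively compact in $L^q(\Omega)$. Hence $\Phi_\lambda$ is continuous in $\lambda$, uniformly on bounded subsets of $X$.

By (f2) and (f3), for bounded $\lambda$ and every $\eps>0$ we have
\begin{equation}\label{eq:f}
|f(x,t,\lambda)|\le\eps|t|^{p-1}+C_\eps|t|^{q-1}.
\end{equation}
Therefore, as $\|u\|\to0$ and uniformly for bounded $\lambda$,
\begin{equation}\label{eq:o}
\|f(\cdot,u,\lambda)\|_{X^*}=o(\|u\|^{p-1}),\qquad\int_\Omega F(x,u,\lambda)\,dx=o(\|u\|^p).
\end{equation}

\begin{lem}\label{lem:comp}
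Let $\mu_j\to\mu$.
\begin{enumerate}[\upshape(a)]
\item If $u_j$ is bounded in $X$ and $\Phi_{\mu_j}'(u_j)\to0$, then a subsequence converges in $X$ to a critical point of $\Phi_\mu$.
\item If $(\mu_j,u_j)$ are non-trivial solutions and $u_j\to0$, then a subsequence of $u_j/\|u_j\|$ converges in $X$ to an eigenfunction with eigenvalue $\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Along a subsequence, $u_j\rightharpoonup u$ in $X$ and $u_j\to u$ in $L^q(\Omega)$. Hence $\langle E'(u_j),u-u_j\rangle\to0$. Convexity gives $\limsup E(u_j)\le E(u)$, and uniform convexity gives $u_j\to u$.

(b) By \eqref{eq:o}, the functions $v_j=u_j/\|u_j\|$ satisfy $E'(v_j)-\mu_jM'(v_j)\to0$. Apply (a) with $f=0$.
\end{proof}

Near the origin we compare $\Phi_\lambda$ with the open symmetric cones
\[
\Q^c\coloneqq\{u\in X\colon E(u)<cM(u)\}\subset X\setminus\{0\},\qquad c\in\R .
\]

\begin{lem}\label{lem:cone}
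Given $R,\eta>0$, there are $\rho_0,\kappa>0$ such that, for $|\lambda|\le R$ and $\|u\|\le\rho_0$,
\[
\Phi_\lambda(u)<0\ \Longrightarrow\ u\in\Q^{\lambda+\eta},\qquad u\in\Q^{\lambda-\eta}\ \Longrightarrow\ \Phi_\lambda(u)\le-\kappa\|u\|^p .
\]
\end{lem}

\begin{proof}
Let $\eps=\eta/(2R+2\eta)$, and choose $\rho_0$ so that $|\int_\Omega F\,dx|\le\eps E(u)$ for $\|u\|\le\rho_0$. If $\Phi_\lambda(u)<0$, then $\lambda>0$ and $E<\lambda M/(1-\eps)\le(\lambda+\eta)M$. If $u\in\Q^{\lambda-\eta}$, then $\lambda>\eta$ and $\lambda M\ge(1+\eta/R)E$. In that case $\Phi_\lambda\le-(\eta/R-\eps)E$.
\end{proof}

When $f$ is independent of $\lambda$ we write $A=\Phi_0$, so that $\Phi_\lambda=A-\lambda M$.

\begin{lem}\label{lem:PS}
Let $f$ be independent of $\lambda$.
\begin{enumerate}[\upshape(a)]
\item Under \textup{(A1)}, a set of solutions on which $\lambda$ and $|u|_p$ are bounded is bounded in $\R\times X$.
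\item Under \textup{(A2)}, $\Lambda(X,M,A)=\{(M(u),\lambda,A(u))\colon\Phi_\lambda'(u)=0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Testing the equation with $u$ and using \eqref{eq:GN}, we get $\|u\|^p\le C+C\|u\|^\sigma$ with $\sigma<p$.

(b) Suppose that $(M(u_j),\mu_j,A(u_j))$ converges and $\Phi_{\mu_j}'(u_j)\to0$. By (A2) and \eqref{eq:GN},
\[
C+C\|u_j\|\ge A(u_j)-\alpha\langle\Phi_{\mu_j}'(u_j),u_j\rangle\ge\Big(\frac1p-\alpha\Big)\|u_j\|^p-C-C\|u_j\|^\sigma .
\]
So $u_j$ is bounded, and Lemma \ref{lem:comp}(a) applies. The reverse inclusion is obvious.
\end{proof}

\section{The eigenvalue problem}\label{s:eig}

The following is the only property of $\lambda_k$ that is used in Section \ref{s:bif}.

\begin{teo}\label{teo:jump}
If $a<\lambda_k<b$, then $H_*(\Q^b,\Q^a)\ne0$.
\end{teo}

\begin{proof}
Suppose that $H_*(\Q^b,\Q^a)=0$. Since $\Q^b\ne\emptyset$, we have $\Q^a\ne\emptyset$, and so $k\ge2$.

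We first construct an odd continuous map $\Q^a\to\mathbb S^{k-2}$. The set $S=\{u\in\Q^a\colon|u|_p=1\}$ is relatively compact in $L^p(\Omega)$. Cover it by finitely many open $L^p$-balls of radius $\eps$ whose centres $e_i\in S$ form a symmetric set. The Schauder projection
\[
\pi(u)=\frac{\sum_i(\eps-|u-e_i|_p)^+e_i}{\sum_i(\eps-|u-e_i|_p)^+}
\]
is odd and continuous on $S$, with $\|\pi(u)\|^p\le a$ and $|\pi(u)|_p\ge1-\eps$. For small $\eps$ we have $a(1-\eps)^{-p}<\lambda_k$. Then the compact symmetric set $\overline{\pi(S)}$ has genus at most $k-1$, which gives the map.

We now extend this map to an odd map on $\Q^b$. This is a contradiction, because $\Q^b$ contains a compact symmetric set of genus at least $k$.

If $k=2$, the map is locally constant. It extends because the inclusion induces a bijection of path components.

Let $k\ge3$. The orbit spaces of $\Q^a$ and $\Q^b$ under $u\mapsto-u$ are metrizable Banach manifolds, so they have the homotopy type of CW complexes \cite{Pa}. Hence, up to equivariant homotopy equivalence, we may regard $(\Q^b,\Q^a)$ as a free $\Z_2$-CW pair. The sphere $\mathbb S^{k-2}$ is a path connected simple space. By equivariant obstruction theory \cite[Section II.3]{tD}, the extension exists provided that
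\[
H^{j+1}\big(\mathrm{Hom}_{\Z[\Z_2]}(C_*,\pi_j(\mathbb S^{k-2}))\big)=0\qquad\text{for all }j\ge1,
\]
where $C_*$ is the relative cellular chain complex. Now $C_*$ is an acyclic complex of free $\Z[\Z_2]$-modules which is bounded below. It is therefore chain contractible over $\Z[\Z_2]$, and all these groups vanish.
\end{proof}

\begin{re}
The chain contraction also shows that the two orbit spaces would have the same $\Z_2$-cohomology under restriction. So $\Q^a$ and $\Q^b$ would have the same cohomological index. Hence Theorem \ref{teo:jump}, and with it Theorems \ref{teo:A} and \ref{teo:B}, also hold for the eigenvalues defined by that index in \cite{Pe,ILPS,PSY}.
\end{re}

\section{Bifurcation}\label{s:bif}

We shall repeatedly use that singular chains have compact support, and that a compact subset of $\Q^c$ lies in $\Q^{c'}$ for some $c'<c$.

\subsection{Local bifurcation}

\begin{proof}[Proof of Theorem \ref{teo:A}(i)]
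Suppose that $(\lambda_k,0)\notin\Sol$. Then there are a bounded open interval $I\ni\lambda_k$ and $\rho_1>0$ such that \eqref{eq:P} has no solution with $\lambda\in I$ and $0<\|u\|\le\rho_1$. For $c\le c'$, let $\iota_{c,c'}\colon H_*(X,\Q^c)\to H_*(X,\Q^{c'})$ be induced by inclusion.

\medskip
\noindent\emph{Step 1. For all $a<b$ in $I$ and all $\eta>0$,}
\begin{equation}\label{eq:inter}
\im\iota_{b-\eta,b+\eta}\subset\im\iota_{a+\eta,b+\eta},\qquad\ker\iota_{a-\eta,b-\eta}\subset\ker\iota_{a-\eta,a+\eta}.
\end{equation}

Take $\rho_0,\kappa$ from Lemma \ref{lem:cone} for $\lambda\in[a,b]$, and let $3\rho=\min\{\rho_0,\rho_1\}$. Let $\chi_1,\chi_2\colon X\to[0,1]$ be smooth functions of $E(u)$ with the following properties: $\chi_1=1$ for $\|u\|\le\rho$, and $\supp\chi_1\subset\{\|u\|<2\rho\}$; $\chi_2=1$ for $\|u\|\le2\rho$, and $\chi_2=0$ for $\|u\|\ge3\rho$. For $0<\nu\le\kappa\rho^p/2$ put
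\[
J_\lambda=\chi_2\Phi_\lambda+\nu,\qquad\Gamma=2\nu\chi_1,\qquad\lambda\in[a,b].
\]

We verify \eqref{eq:reg}. By Lemma \ref{lem:comp}, $\|\Phi_\lambda'(u)\|$ has a positive lower bound on $[a,b]\times\{\rho'\le\|u\|\le2\rho\}$ for each $\rho'>0$. Since $\chi_1'$ is bounded, we can fix $\nu$ so small that $\|J_\lambda'-t\Gamma'\|$ has a positive lower bound for $\rho\le\|u\|<2\rho$. For $\|u\|<\rho$ we have $\Gamma'=0$, $J_\lambda=\Phi_\lambda+\nu$ and $J_\lambda-\Gamma=\Phi_\lambda-\nu$. There, if $\delta\le\nu/2$, the premise of \eqref{eq:reg} implies $|\Phi_\lambda(u)|\ge\nu/2$, which keeps $u$ away from $0$. Thus \eqref{eq:reg} holds for some $\delta\le\nu/2$. Let $P_\lambda^c$ be the pairs of Lemma \ref{lem:def}.

For $e\in\R$ define
\[
B^e=\big((\Q^e\cup\{0\})\cap\{\|u\|\le\rho\},\ \Q^e\cap\{\|u\|=\rho\}\big).
\]
The inclusion $B^e\subset(X,\Q^e)$ is an equivalence: both first spaces are contractible, and $\Q^e$ retracts radially onto the second space of $B^e$. By Lemma \ref{lem:cone} and the choice of $\nu$,
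\begin{equation}\label{eq:sand}
B^{\lambda-\eta}\subset P_\lambda^c\subset(X,\Q^{\lambda+\eta})\qquad\text{for }\lambda\in[a,b],\ |c|<\delta .
\end{equation}
This gives a factorisation $\iota_{\lambda-\eta,\lambda+\eta}=o_\lambda i_\lambda$ through $H_*(P_\lambda^0)$.

Lemma \ref{lem:def} provides an isomorphism $\Theta\colon H_*(P_a^0)\to H_*(P_b^0)$. By \eqref{eq:sand}, every pair in the zigzag defining $\Theta$ contains $B^{a-\eta}$ and is contained in $(X,\Q^{b+\eta})$. Therefore
\[
\Theta\,i_a=i_b\,\iota_{a-\eta,b-\eta},\qquad o_b\,\Theta=\iota_{a+\eta,b+\eta}\,o_a .
\]
The second identity gives $\iota_{b-\eta,b+\eta}=\iota_{a+\eta,b+\eta}\,o_a\Theta^{-1}i_b$. The first gives $\ker\iota_{a-\eta,b-\eta}\subset\ker i_a\subset\ker(o_ai_a)$. This proves \eqref{eq:inter}.

\medskip
\noindent\emph{Step 2.} Fix $a<\lambda_k<b$ in $I$. For small $\eta$ we apply \eqref{eq:inter} with $(a-\eta,b-\eta)$ in place of $(a,b)$.

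Each class in $H_*(X,\Q^b)$ lies in $\im\iota_{b-2\eta,b}$ for small $\eta$, hence in $\im\iota_{a,b}$. Each class in $\ker\iota_{a,b}$ is, for small $\eta$, the image under $\iota_{a-2\eta,a}$ of a class in $\ker\iota_{a-2\eta,b-2\eta}$, hence it is zero. So $\iota_{a,b}$ is an isomorphism. The exact sequence of the triple gives $H_*(\Q^b,\Q^a)=0$, which contradicts Theorem \ref{teo:jump}.
\end{proof}

\subsection{Global bifurcation}\label{ss:global}

\begin{proof}[Proof of Theorem \ref{teo:B}]
By Lemma \ref{lem:PS}(a), in both cases we may assume that (A2) holds and that solutions with $\lambda$ and $M(u)$ bounded form a bounded set. By Lemma \ref{lem:comp} such a set is relatively compact. Consequently
\[
\Sigma\coloneqq\{(M(u),\lambda)\colon(\lambda,u)\in\Sol\}
\]
is a closed subset of the half-plane $\{(x,y)\colon x\ge0\}$. It is the image of $\DD$ under a homeomorphism of closed half-planes. By Theorem \ref{teo:A}(i), it contains $P=(0,\lambda_k)$. We suppose that the component of $P$ in $\Sigma$ is bounded, and derive a contradiction.

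Let $\sys=(X,M,A)$ and $\Lambda=\Lambda(\sys)$. This set is described by Lemma \ref{lem:PS}(b). On $\R^3$ put $w=z-xy$, and for $x>0$ put $\omega=w/x$. At the point of $\Lambda$ given by a non-trivial solution we have
\[
\omega=\frac{\Phi_\lambda(u)}{M(u)}=\frac1{M(u)}\int_\Omega\Big(\frac1p\,uf(\cdot,u)-F(\cdot,u)\Big).
\]
If $M(u)\to0$ along solutions with $\lambda$ bounded, then $u\to0$ in $X$ by compactness. The equation and \eqref{eq:o} then give $E(u)\le CM(u)$. Using \eqref{eq:o} again, we find that
\begin{equation}\label{eq:neck}
\omega\to0\quad\text{along }\Lambda\text{ as }x\to0^+\text{ with }y\text{ bounded}.
\end{equation}

\medskip
\noindent\emph{Step 1. An isolating domain.}
A compact component of a locally compact Hausdorff space has a compact open neighbourhood (the \v Sura-Bura theorem). So $P$ lies in a compact, relatively open set $\Sigma_1\subset\Sigma$. Take the union of $\Sigma_1$ with its mirror image in the axis $\{x=0\}$, and form its open neighbourhood of a radius smaller than $\dist(\Sigma_1,\Sigma\setminus\Sigma_1)$. Let $U$ be the component of $P$ in this neighbourhood. Then $\partial U\cap\Sigma=\emptyset$.

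Remove from $\R^2$ the unbounded component of $\R^2\setminus U$, and let $D$ be the component of $P$ in what remains. Then $D$ is a bounded, simply connected domain, symmetric in the axis, and $\partial D\subset\partial U$. In particular $\Sigma\cap D$ is compact.

Identify $(x,y)$ with $y+ix$. Let $g$ be the conformal map of the unit disc onto $D$ with $g(0)=P$ and $g'(0)>0$. By uniqueness, $g$ commutes with conjugation. Hence $D$ meets the axis in a single segment $\{0\}\times(a_0,b_0)$, with $a_0<\lambda_k<b_0$. Choose $\varrho_0<1$ so that $\Sigma\cap D\subset D'\coloneqq g(\{|\zeta|\le\varrho_0\})$. The closed set $\Sigma\setminus D$ misses $\overline D$, so there is $d>0$ such that
\begin{equation}\label{eq:d}
\begin{aligned}
(0,y)\in D'\ &\Longrightarrow\ y\in(a_0+3d,b_0-3d),\\
(0,y)\in\Sigma\setminus D\ &\Longrightarrow\ y\notin[a_0-3d,b_0+3d].
\end{aligned}
\end{equation}

We split $\Lambda$ into the line $\Lambda_0=\{x=z=0\}$ of trivial solutions and the sets
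\[
\Lambda_{\rm in}=\Lambda\cap\{x>0,\ (x,y)\in D\},\qquad\Lambda_{\rm out}=\Lambda\cap\{x>0,\ (x,y)\notin D\}.
\]
The set $\Lambda_{\rm in}$ is bounded, and by \eqref{eq:neck} the function $\omega$ is bounded on it.

\medskip
\noindent\emph{Step 2. A contact flow that shrinks $\Lambda_{\rm in}$.}
Let $V=(V_1,V_2)$ be the push-forward by $g$ of the radial field $-\phi(\zeta)\zeta$, where
\[
\phi(\zeta)=\frac2{|g'(\zeta)|^2}\int_0^1t\,|g'(t\zeta)|^2\,dt>0,\qquad\phi(0)=1 .
\]
With $\varrho=|\zeta|$ we have $\partial_\varrho(\varrho^2|g'|^2\phi)=2\varrho|g'|^2$, which means that $\divv V=-2$. The forward flow of $V$ preserves $D'$ and contracts it uniformly to $P$. Also $V$ is tangent to the axis and $DV(P)=-\mathrm{Id}$. Thus $V_1=xv$, with $v$ smooth on $D$ and $v(P)=-1$.

Since $D$ is simply connected and $\divv V=-2$, there is $h\in C^\infty(D)$ with
\[
h_x=V_2,\qquad h_y=-V_1-2x,\qquad h(P)=0 .
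\]
On the axis $h_y=0$, so $h=0$ there. Hence $h-xh_x=x^2h_1$ with $h_1\in C^\infty(D)$. For the Hamiltonian $h-2w$, the equations \eqref{eq:flow} become
\[
(\dot x,\dot y)=V(x,y),\qquad\dot w=-2w+x^2h_1 .
\]
For $x>0$ they give
\begin{equation}\label{eq:omega}
\dot x=vx,\qquad\dot\omega=-(2+v)\omega+xh_1 .
\end{equation}

For large $w_0$, the compact set $\{(x,y)\in D',\ |w|\le w_0\}$ is forward invariant and contains $\Lambda_{\rm in}$. Take $\chi\in C_c^\infty(D\times\R)$ equal to $1$ near this set, and let $\psi_\tau$ be the flow \eqref{eq:flow} of $K=\chi\,(h-2w)$. For $\tau\ge0$ it has three properties.
\begin{enumerate}[(a)]
\item It fixes $\Lambda_{\rm out}$ pointwise. It preserves $\Lambda_0$, because $K=K_y=0$ on that line.
\item As $\tau\to\infty$, we have $(x,y)\to P$ and $\omega\to0$ uniformly on $\psi_\tau(\Lambda_{\rm in})$, which stays in $\{x>0\}$. Indeed, in \eqref{eq:omega} the initial values of $\omega$ are bounded, while $2+v\to1$ and $x\to0$ uniformly.
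\item For each fixed $T$, we have $\omega\to0$ as $x\to0$ in $\bigcup_{0\le\tau\le T}\psi_\tau(\Lambda_{\rm in})$. Indeed, \eqref{eq:omega} gives $x(0)\le C_Tx(\tau)$ and $|\omega(\tau)|\le C_T(|\omega(0)|+x(0))$, and we use \eqref{eq:neck}.
\end{enumerate}

\medskip
\noindent\emph{Step 3. The bumps.}
Fix any $a,b$ with $|a-a_0|<d$ and $|b-b_0|<d$. We use this $a$ in the definitions of Section \ref{ss:contact}. Choose a smooth $\beta\colon\R\to[0,1]$ with support $[1,2]$, such that $\beta(3/2)=1$ and $\beta'\ne0$ wherever $0<\beta<1$. For $\eps>0$ put
\[
\gamma_\eps(x)=(b-a)\,x\,\beta(x/\eps).
\]
If $\sigma\in[0,1]$, each point of $\ell(\sigma\gamma_\eps)$ has $\eps\le x\le2\eps$ and, for $t=0$ or $t=1$,
\begin{equation}\label{eq:jet}
y+\omega=a+t\sigma(b-a)\beta(x/\eps)\in[a,b],\qquad\omega=-t\sigma(b-a)\frac x\eps\,\beta'(x/\eps).
\end{equation}
In particular $|y|\le R$, with $R$ independent of $\eps$ and $\sigma$.

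For $\sigma=1$, the pairs $(y,\omega)$ in \eqref{eq:jet} fill a compact set that does not depend on $\eps$. By the choice of $\beta$, this set meets $\{\omega=0\}$ only at $y=a$ and $y=b$. So there is $\omega_0\in(0,d)$ such that
\[
\mathcal N\coloneqq\{x>0,\ |\omega|\le\omega_0,\ \dist(y,\{a,b\})\ge d\}
\]
misses $\ell(\gamma_\eps)$ for every $\eps>0$. We now choose three constants in turn.

By \eqref{eq:neck} and \eqref{eq:d}, there is $\eps_0>0$ such that the points of $\Lambda_{\rm out}$ with $x\le2\eps_0$ and $|y|\le R$ have $|\omega|\le\omega_0$ and $y\notin[a-d,b+d]$. Hence $\Lambda_0\cup\Lambda_{\rm out}$ misses
\[
\mathcal Z\coloneqq\{0<x\le2\eps_0,\ |y|\le R,\ a\le y+\omega\le b\}.
\]
By \eqref{eq:jet}, $\mathcal Z$ contains $\ell(\sigma\gamma_\eps)$ for all $\eps\le\eps_0$ and $\sigma\in[0,1]$.

By (b) and \eqref{eq:d}, there is $T>0$ with
\begin{equation}\label{eq:T}
\psi_T(\Lambda_{\rm in})\subset\mathcal N\cap\{x<\eps_0\}.
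\end{equation}

By (c) and \eqref{eq:d}, there is $\eps_1\in(0,\eps_0)$ with
\begin{equation}\label{eq:e1}
\psi_\tau(\Lambda_{\rm in})\cap\{x\le2\eps_1\}\subset\mathcal N\qquad\text{for all }\tau\in[0,T].
\end{equation}

\medskip
\noindent\emph{Step 4. We have $\G(\sys,\gamma_\eps)=0$ for all $\eps\le\eps_1$.}
By (a), the choice of $\eps_0$ and \eqref{eq:e1}, the set $\psi_\tau(\Lambda)$ misses $\ell(\gamma_\eps)$ for $0\le\tau\le T$. Let $\sys'$ be the system given by Proposition \ref{pro:lift}. Then
\[
\Lambda(\sys')\subset\Lambda_0\cup\Lambda_{\rm out}\cup\psi_T(\Lambda_{\rm in}).
\]
By \eqref{eq:T}, this set misses the compact set $\bigcup_{\eps\le\eps'\le\eps_0}\ell(\gamma_{\eps'})$. It also misses the compact set $\mathcal Z\cap\{x\ge\eps_0\}$, which contains every $\ell(\sigma\gamma_{\eps_0})$. Two applications of Lemma \ref{lem:cont} give
\[
\G(\sys',\gamma_\eps)\cong\G(\sys',\gamma_{\eps_0})\cong\G(\sys',0)=0 .
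\]
The claim follows from Proposition \ref{pro:lift}.

\medskip
\noindent\emph{Step 5. Conclusion.}
Given $\eta>0$, take $\rho_0$ from Lemma \ref{lem:cone} for $\lambda\in\{a,b\}$. Put
\[
N=\{\Phi_a<\gamma_\eps(M)\},\qquad L=\{\Phi_a<0\},\qquad O=\{M<3\eps,\ \|u\|<\rho_0\}.
\]
We have $N\subset\{\Phi_b<0\}$, and these two sets agree on $\{M=3\eps/2\}$.

Since $N\setminus L\subset\{M\le2\eps\}$, Step 4 and excision show that the pair $(N,L)\cap\{M<3\eps\}$ has zero homology. A point of $N$ with $\|u\|=\rho_0$ lies in $\Q^{b+\eta}$, so it has $M(u)\ge3\eps$ when $\eps$ is small. Hence $N\cap O$ is open and closed in $N\cap\{M<3\eps\}$, and
\[
H_*(N\cap O,L\cap O)=0 .
\]
For small $\eps$ we also have $\Q^{b-\eta}\cap\{M=3\eps/2\}\subset O$. Lemma \ref{lem:cone} then gives
\[
(\Q^{b-\eta},\Q^{a-\eta})\cap\{M=3\eps/2\}\ \subset\ (N\cap O,L\cap O)\ \subset\ (\Q^{b+\eta},\Q^{a+\eta}).
\]
The first pair is a radial deformation retract of $(\Q^{b-\eta},\Q^{a-\eta})$. Therefore the map $H_*(\Q^{b-\eta},\Q^{a-\eta})\to H_*(\Q^{b+\eta},\Q^{a+\eta})$ is zero.

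This holds for all $a,b$ as in Step 3. Taking $a=a_0-\eta$ and $b=b_0-\eta$ with $\eta<d$, we find that
\[
H_*(\Q^{b_0-2\eta},\Q^{a_0-2\eta})\longrightarrow H_*(\Q^{b_0},\Q^{a_0})
\]
is zero. Every class on the right is in the image for small $\eta$. So $H_*(\Q^{b_0},\Q^{a_0})=0$, which contradicts Theorem \ref{teo:jump}.
\end{proof}

\subsection{An example}
The pattern below is that of B\"ohme's planar example \cite{Bo}; compare \cite[Example C]{To}. The point is to realise it with a nonlinearity of the form $f(x,u)$.

\begin{proof}[Proof of Theorem \ref{teo:C}]
Use polar coordinates $(\varrho,\vartheta)$ in the disc. By \cite[Proposition 1, Theorem 2 and the discussion after it]{DKK}, the eigenspace of $\lambda_2$ is the plane $\{\rho\phi_\theta\colon\rho\ge0,\ \theta\in\R\}$, where $\phi_\theta=\Psi(\varrho)\cos(\vartheta-\theta)$ and $\Psi>0$ on $(0,1)$. Fix $q$ with $2<q<\min\{3,2+2s\}$.

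In the torus $(\R/2\pi\Z)^2$, with coordinates $(\sigma,\theta)$, consider the union of two disjoint rectangles
\[
B=\big([0,3\pi/2]\times[0,1]\big)\cup\big([\pi,5\pi/2]\times[2,3]\big).
\]
Their interiors project onto the whole $\sigma$-circle. So there is a smooth function $\zeta$, supported in $B$, with $\int_0^{2\pi}\zeta(\sigma,\theta)\,d\theta=2\pi$ for all $\sigma$. Then $1-\zeta$ is the $\theta$-derivative of a smooth function on the torus. Approximating that function in $C^1$, we obtain a real trigonometric polynomial $g=\sum g_{jl}e^{i(j\sigma+l\theta)}$ with $\partial_\theta g\ge1/2$ outside $B$.

Put $F_{jl}(x,t)=e^{il\vartheta}\Psi(\varrho)^{-ij}(t^+)^{q+ij}$. Then $\int_\Omega F_{jl}(x,\rho\phi_\theta)\,dx=c_{jl}\rho^{q+ij}e^{il\theta}$. Here, with $\nu=q+ij$, the constant $c_{jl}$ is the product of $\int_0^1\Psi^q\varrho\,d\varrho$ and Cauchy's beta integral
\[
\int_{-\pi/2}^{\pi/2}(\cos\vartheta)^\nu e^{il\vartheta}\,d\vartheta=\frac{\pi\,\Gamma(\nu+1)}{2^\nu\,\Gamma(1+\frac{\nu+l}2)\,\Gamma(1+\frac{\nu-l}2)} .
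\]
Since $\nu\notin\Z$, we have $c_{jl}\ne0$. Let $F=\operatorname{Re}\sum g_{jl}c_{jl}^{-1}F_{jl}$ and $f=\partial_tF$. Then $|f|\le C|t|^{q-1}$ and $|\partial_tf|\le C|t|^{q-2}$, so (f1)--(f3) and (A1) hold. Moreover
\begin{equation}\label{eq:ex}
\int_\Omega F(x,\rho\phi_\theta)\,dx=\rho^qg(\log\rho,\theta).
\end{equation}

Let $\Pi$ be the $L^2$-orthogonal projection onto the eigenspace. Consider non-trivial solutions $(\lambda,u)\to(\lambda_2,0)$. By Lemma \ref{lem:comp}(b), $\Pi u=\rho\phi_\theta$ with $\rho>0$ and $\|u-\Pi u\|=o(\rho)$. The eigenfunction $\partial_\theta\phi_\theta$ is orthogonal to $u$. Testing the equation with it, and differentiating \eqref{eq:ex} in $\theta$, we get
\[
0=\int_\Omega f(x,u)\,\partial_\theta\phi_\theta\,dx=\rho^{q-1}\big(\partial_\theta g(\log\rho,\theta)+o(1)\big).
\]
So there is a closed ball $\mathscr U$ about $(\lambda_2,0)$ such that $(\lambda,u)\mapsto\Pi u$ maps $\Sol\cap\mathscr U$ into
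\[
Z=\{0\}\cup\{\rho\phi_\theta\colon(\log\rho,\theta)\in B\ \text{modulo }2\pi\},
\]
and maps only $(\lambda_2,0)$ to $0$. The set $Z\setminus\{0\}$ is a disjoint union of compact sets, each of which is open in $Z$. Hence $\{0\}$ is a component of $Z$.

The set $\Sol$ is locally compact. If the component of $(\lambda_2,0)$ in $\Sol$ had a second point, the boundary bumping theorem would give a non-degenerate continuum in $\Sol\cap\mathscr U$ through $(\lambda_2,0)$. Its image would be a connected subset of $Z$ strictly larger than $\{0\}$, which is impossible.
\end{proof}

\section{Unbounded branches of constant-sign solutions}\label{s:sign}

In this section $s<1$. The argument is the classical one of confining the branch to a cone. It is used in \cite[Section 6]{DQ} for $f=f(t)$ with $f(t)/|t|^{p-1}$ bounded, and we check that this restriction is unnecessary. We need two results of \cite{DQ}.
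\begin{itemize}
\item Eigenfunctions for $\lambda_1$ are positive a.e.\ or negative a.e.\ in $\Omega$, and all other eigenfunctions change sign \cite[Section 4]{DQ}.
\item There is a connected set $\CC$ of non-trivial solutions with $(\lambda_1,0)\in\overline\CC$, such that either $\CC$ is unbounded or $\overline\CC$ contains a point $(\mu,0)$ with $\mu>\lambda_1$ \cite[Theorem 1.1]{DQ}.
\end{itemize}

\begin{lem}\label{lem:pos}
If $(\lambda,u)$ solves \eqref{eq:P}, $u\ge0$ and $u\not\equiv0$, then $u>0$ a.e.\ in $\Omega$.
\end{lem}

\begin{proof}
Let $Z=\{u=0\}\subset\R^n$ and $0\le\varphi\in C_c^\infty(\Omega)$. We test the equation with $v_\delta=(\varphi-u/\delta)^+\in X$. As $\delta\to0$, these functions converge boundedly to $\varphi\chi_Z$. The right-hand side of \eqref{eq:P} is integrable and vanishes on $Z\cap\Omega$, so $\langle E'(u),v_\delta\rangle\to0$. Moreover
\[
|u(x)-u(y)|^{p-2}(u(x)-u(y))(v_\delta(x)-v_\delta(y))\le|u(x)-u(y)|^{p-1}|\varphi(x)-\varphi(y)|,
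\]
and the right-hand side is integrable against $|x-y|^{-n-sp}$. Fatou's lemma gives
\[
0\le-2\int_Z\varphi(y)\int_{\R^n}\frac{u(x)^{p-1}}{|x-y|^{n+sp}}\,dx\,dy .
\]
The inner integral is positive and $\varphi$ is arbitrary, so $|Z\cap\Omega|=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:A}(ii)]
It suffices to find $\CC^+$; for $\CC^-$ one then uses $-f(x,-t,\lambda)$. Replacing $f$ by $\operatorname{sgn}(t)f(x,|t|,\lambda)$ preserves (f1)--(f3) and does not change the positive solutions. So we may assume that $f$ is odd in $t$.

Let $\HH\subset\Sol$ consist of $(\lambda_1,0)$ and the non-trivial solutions that do not change sign. If such solutions converge to $(\mu,0)$, then by Lemma \ref{lem:comp}(b) the eigenvalue $\mu$ has an eigenfunction of one sign, and so $\mu=\lambda_1$. Hence $\HH$ is closed.

We claim that $\HH$ is open in $\Sol$. Otherwise there are sign-changing solutions $(\mu_j,u_j)$ converging to a point of $\HH$. By Lemmas \ref{lem:comp}(b) and \ref{lem:pos}, up to a subsequence and a change of sign, $u_j/\|u_j\|$ converges in $X$ to a function that is positive a.e.\ in $\Omega$. Thus $|\{u_j<0\}|\to0$. Test the equation with the negative part $u_j^-$, and use \eqref{eq:f} together with H\"older's inequality for an exponent in $(q,p_s^\star)$. This gives
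\[
\|u_j^-\|^p\le-\langle E'(u_j),u_j^-\rangle\le C\big(|u_j^-|_p^p+|u_j^-|_q^q\big)\le o(1)\big(\|u_j^-\|^p+\|u_j^-\|^q\big).
\]
This is impossible, since $q>p$ and $0<\|u_j^-\|\le C$. The claim follows.

The connected set $\overline\CC$ is therefore contained in $\HH$. It contains no point $(\mu,0)$ with $\mu>\lambda_1$, so $\CC$ is unbounded. The map $(\lambda,u)\mapsto(\lambda,|u|)$ is continuous on $\HH$ and preserves both norms and solutions. By Lemma \ref{lem:pos}, the image of $\CC$ under this map is the required set $\CC^+$.
\end{proof}

\end{document}
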